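\documentclass[epjST]{svjour}
\usepackage{amsmath,amssymb}
\newcommand{\HH}{\mathcal H}
\newcommand{\KK}{\mathcal K}
\newcommand{\gc}{\mathfrak g_{\mathbb C}}
\newcommand{\He}{H_{\rm eff}}
\newcommand{\bl}{\boldsymbol\ell}
\begin{document}
\title{Generation of many-atom momentum states in a ring cavity of
arbitrary linewidth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\abstract{A Bose-Einstein condensate which scatters an oblique pump
beam into the two modes of a ring cavity moves on a two-dimensional
momentum lattice. We use the exact $N$-atom master equation of the
collective atomic recoil laser to find which states can be generated
by modulating the pump. For $N\ge3$ and any cavity linewidth, every
product of two symmetric states with definite non-negative total
momenta along the recoil directions is obtained with fidelity
arbitrarily close to one. In particular, the whole condensate can be
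placed on any site $(m,n)$ with $m,n\ge0$ without resolving the recoil
shift. If the cavity modes do not exchange photons, no other pure
state is reachable. If they do, every $N$-atom state of definite total
momentum is obtained, to any given accuracy, up to a rigid shift on
the lattice. A bound valid for every pump shows that the shift cannot
in general be avoided. The pump power and duration are unrestricted.}
\maketitle

\section{Introduction}

A Bose-Einstein condensate (BEC) scatters light cooperatively, and
each scattered photon leaves a definite recoil in the cloud. In free
space this gives superradiant Rayleigh scattering \cite{Inouye}. In a
ring cavity it gives collective atomic recoil lasing (CARL), proposed
by Bonifacio and De Salvo \cite{CARL} and later observed with
condensates \cite{Slama}. The quantum theory of CARL describes the
atoms on a ladder of momentum states \cite{Gatelli} and predicts, in
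the linear regime, their entanglement with the cavity field
\cite{Moore,Piovella2003}. With an oblique pump the ladder becomes a
two-dimensional lattice. Bux and coworkers showed that a cavity with a
linewidth at the recoil limit selects the populated sites
\cite{Bux2011,Bux2013}, and Piovella derived the corresponding 2D
model \cite{Piovella2012}. Replacing the operators by complex numbers
and neglecting the photon exchange between the cavity modes, he found
numerically that the pump detuning steers the condensate toward
different sites.

Narrow cavities have since been used to stop the scattering cascade at
a chosen momentum \cite{Kessler}. Pumps with several frequencies were
proposed to reach high momentum orders \cite{Zhou} and subradiant
states \cite{Cola}, and such states have been observed \cite{Wolf}.
Particular entangled states of motion have been predicted
\cite{Kresic,Reilly}. An external optical lattice can shape the
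one-atom wave function of a condensate \cite{Dupont}, but does not by
itself correlate the atoms. General controllability theorems are known
for two-level atoms coupled to a lossless mode \cite{KZS,DM}. To our
knowledge, the motional states which the pump alone can generate in a
lossy cavity have not been determined, and the selection of a single
site has relied on resolving the recoil shift.

Here we address this problem for the model of
ref.~\cite{Piovella2012}, keeping the quantum fluctuations, the cavity
losses and the photon exchange. Sec.~\ref{sec:model} gives the model
and the results. Sec.~\ref{sec:empty} shows how the atoms are
controlled while the cavity is left empty, and Sec.~\ref{sec:emit} how
they scatter an exact number of photons. In Sec.~\ref{sec:long} the
two recoil directions are coupled. Sec.~\ref{sec:disc} discusses the
states which cannot be generated and the limits of the analysis.

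\section{Quantum model}\label{sec:model}

Atom $j$ has phases $\theta_{\alpha j}$ and integer momenta
$p_{\alpha j}$ along the recoil directions $\alpha=1,2$. In units of
the maximum recoil frequency, the recoil frequencies are
$\omega_{1,2}=(1\pm\sin\phi)/2$, where $\phi$ is the incidence angle.
In the frame of the light-shifted cavity resonance, the Hamiltonian of
ref.~\cite{Piovella2012} is
\begin{gather}
H=K+V+i\left[\eta(t)(a_1^\dagger B_1+a_2^\dagger B_2)-{\rm h.c.}\right],
\label{H}\\
K=\sum_{\alpha,j}\omega_\alpha p_{\alpha j}^2,\qquad
V=U(a_1a_2^\dagger C+{\rm h.c.}),\nonumber
\end{gather}
with $B_\alpha=\sum_je^{i\theta_{\alpha j}}$ and
$C=\sum_je^{i(\theta_{2j}-\theta_{1j})}$. The term $V$ is the
longitudinal lattice, and $U=g^2/\Delta_a$ is the single-photon light
shift. The only control is the complex pump amplitude
$\eta=(g\Omega_0/2\Delta_a)e^{-i\Delta t}$, which we allow to be any
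piecewise constant function. With $n=n_1+n_2$ and
$n_\alpha=a_\alpha^\dagger a_\alpha$, the master equation reads
\begin{equation}\label{ME}
\dot\rho=-i[H,\rho]+2\kappa\sum_\alpha a_\alpha\rho a_\alpha^\dagger
-\kappa\{n,\rho\}.
\end{equation}
Initially the cavity is empty and all the atoms are in the site
$(0,0)$.

The motion along one direction is described by
$\HH=L^2(\mathbb T^N)$. We write $\HH^P$ for the sector with total
momentum $P_\alpha=\sum_jp_{\alpha j}=P$. Bosonic states are the
vectors of $\HH\otimes\HH$ which are invariant under the permutation
group $S_N$, acting on both factors at once. A state $\psi$ is
\emph{generated with error} $\epsilon$ if some pump leaves the atoms in
a reduced state with $\langle\psi|\rho_{\rm at}|\psi\rangle\ge
1-\epsilon$. It is \emph{reachable} if this is possible for every
$\epsilon>0$.

Let $N\ge3$, $0<\phi<90^\circ$ and $\kappa>0$, so that
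$\omega_1>\omega_2>0$. We prove the following statements.
\begin{description}
\item[(A)] For every $U$, each state $\psi_1\otimes\psi_2$ with
$\psi_\alpha\in\HH^{P_\alpha}$ symmetric and $P_\alpha\ge0$ is
reachable.
\item[(B)] Let $U\ne0$, let $\psi$ be any bosonic state in
$\HH^{P_1}\otimes\HH^{P_2}$, and let $\epsilon>0$. There is an $m_0$
such that, for all integers $m_1,m_2\ge m_0$, the shifted state
\begin{equation}\label{shift}
\exp\Big[i\sum_j(m_1\theta_{1j}+m_2\theta_{2j})\Big]\psi
\end{equation}
is generated with error $\epsilon$. If $P_1,P_2\ge0$, one can take
$m_0=0$ when $|U|/\kappa$ exceeds a constant depending only on $\psi$
and $\epsilon$.
\item[(C)] Every reachable state has definite, non-negative $P_1$ and
$P_2$. For $U=0$ the reachable states are exactly those in (A). Let
$\Pi_-$ project on the states which are odd under the exchange
$\theta_{11}\leftrightarrow\theta_{12}$. For every $U$, pump, time and
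integer $\mathcal N\ge0$,
\begin{equation}\label{bound}
{\rm Prob}\,(\Pi_-=1,\ P_1+P_2\le\mathcal N)\le
(\mathcal N+1)\,|U|/\kappa .
\end{equation}
\end{description}
The pumps constructed for (A) and (B) also leave the cavity
arbitrarily close to the vacuum.

We shall use the no-jump Hamiltonian $\He=H-i\kappa n$. The operator
$K+V-i\kappa n$ is normal and the pump term is infinitesimally bounded
by $n$, so for constant $\eta$ it generates a contraction semigroup.
Let $M$ be the resulting propagator. Since $\rho(t)\ge
M\rho(0)M^\dagger$, a pure initial state $\Phi$ remains almost pure
whenever $M\Phi$ is close to a unit vector. Errors on density matrices
are measured in trace norm, and those of successive steps at most add.

Limits of short pulses are taken with the Trotter-Kato theorem
\cite{EN}: contraction semigroups converge strongly if their
generators converge on a core of the limiting generator. In
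Sec.~\ref{sec:empty} the core consists of smooth atomic wave functions
with finitely many photons.

\section{Atomic control with an empty cavity}\label{sec:empty}

Let $\mathcal G$ be the set of unitaries $S$ on $\HH\otimes\HH$ for
which a sequence of pumps gives $M(\psi\otimes|0\rangle)\to
S\psi\otimes|0\rangle$ for all $\psi$, up to a global phase. It is
closed under products and strong limits. Let $\mathfrak g$ be the set
of bounded self-adjoint $X$ with $e^{itX}\in\mathcal G$ for all real
$t$, and let $\gc=\mathfrak g+i\mathfrak g$. As in ref.~\cite{Keyl},
the Trotter and commutator formulas show that $\gc$ is a Lie algebra.
It contains the constants and is closed under bounded strong limits.
Being convex, it is also closed under bounded weak limits. It is
invariant under conjugation by $S$ whenever $S^{\pm1}\in\mathcal G$.

We also use recurrence \cite{Keyl}: if a self-adjoint $X$ has a
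complete set of eigenvectors, $e^{-itX}$ with $t<0$ is a strong limit
of the same group at positive times. Switching off the pump then gives
$e^{-itK}\in\mathcal G$ for all real $t$.

\subsection{Cavity-induced potentials}

A pulse $\eta=z/\tau$ of duration $\tau\to0$ produces the displacement
\[
D(z)=\exp\left[z(a_1^\dagger B_1+a_2^\dagger B_2)-{\rm h.c.}\right].
\]
With $W_\alpha=|B_\alpha|^2$ and $W=W_1+W_2$ we have
$D(z)D(z')=e^{i\,{\rm Im}(zz'^*)W}D(z+z')$. A closed polygon of pulses
therefore gives $e^{isW}$, for any real $s$ and any state of the
field. This is the geometric phase known from trapped ions \cite{SM}.

Further potentials follow by placing a short free flight between two
strong kicks, an idea taken from refs.~\cite{DN,BP}. Let
$S=D(z)e^{isW}$ and $Z_{\alpha j}=B_\alpha^*e^{i\theta_{\alpha j}}$.
Differentiating $S$ with respect to $\theta_{\alpha j}$ gives
\begin{align}
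S^{-1}p_{\alpha j}S&=p_{\alpha j}+{\rm Re}(\zeta Z_{\alpha j})
+ze^{i\theta_{\alpha j}}a_\alpha^\dagger
+z^*e^{-i\theta_{\alpha j}}a_\alpha,\label{kick}\\
S^{-1}a_\alpha S&=a_\alpha+zB_\alpha,\qquad \zeta=|z|^2+2is.\nonumber
\end{align}
Replace $(z,s)$ by $(\lambda z,\lambda^2s)$, and let the system evolve
without pump for a time $t/\lambda^4$ between $S$ and $S^{-1}$. In
$\lambda^{-4}S^{-1}\He S$ the contributions of $V$ and of the losses
are $O(\lambda^{-2})$. For $\lambda\to\infty$ the propagator tends to
$e^{-itA_\zeta}$, with
\begin{equation}\label{A}
A_\zeta=\sum_{\alpha,j}\omega_\alpha[{\rm Re}(\zeta Z_{\alpha j})]^2
=\frac12\sum_\alpha\omega_\alpha
\left[N|\zeta|^2W_\alpha+{\rm Re}(\zeta^2Q_\alpha)\right],
\end{equation}
where $Q_\alpha=\sum_jZ_{\alpha j}^2$ and $\zeta^2$ is any complex
number.

So far $t\ge0$. The Trotter formula and recurrence give
$e^{-it(K+A_\zeta)}\in\mathcal G$ for all $t$, and a second use of the
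Trotter formula removes $K$. Hence $A_\zeta\in\mathfrak g$, and $\gc$
contains $\omega_1W_1+\omega_2W_2$ and $\omega_1Q_1+\omega_2Q_2$. It
also contains $W_1+W_2$. Since $\omega_1\neq\omega_2$, it contains
$W_1$ and $W_2$ separately.

\subsection{Arbitrary potentials}

For a Fourier mode along the direction $\alpha$ we have
\[
e^{i\tau K}e^{i\bl\cdot\theta}e^{-i\tau K}
=e^{i\bl\cdot\theta}
e^{i\tau\omega_\alpha(2\bl\cdot\mathbf p+|\bl|^2)},
\]
and the last factor translates $\theta$ by $2\tau\omega_\alpha\bl$.
Conjugate this operator by $e^{isG}$, where $G(\theta)$ is smooth and
real, and let $\tau\to0$ with $2s\tau\omega_\alpha=t$. It tends
strongly to $e^{i\bl\cdot(\theta+t\nabla G)}$. Therefore, if
$f\in\gc$ is a trigonometric polynomial and $G\in\mathfrak g$ is a
smooth function of one direction,
\begin{equation}\label{comp}
f(\theta+t\nabla G)\in\gc\qquad\text{for all real }t.
\end{equation}

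If $\bl\ne0$ and $\sum_j\ell_j=0$, then $\bl\cdot\nabla W_\alpha$ is a
nonzero trigonometric polynomial, so it is nonzero almost everywhere.
Apply (\ref{comp}) to $f=\omega_1Q_1+\omega_2Q_2$ and $G=W_1$,
subtract $f$, and average over $t$. The result is $\omega_1(N-Q_1)$,
so $Q_1$ and $Q_2$ belong to $\gc$ separately. In the rest of this
section we work in one direction and omit $\alpha$.

Call a function of $\theta\in\mathbb T^N$ \emph{invariant} if it is
unchanged by permutations and by a common translation of the phases.
We show that $\gc$ contains all bounded invariant functions. Those
which it contains form a space $\mathcal P$ closed under bounded
weak-$*$ limits, and hence weak-$*$ closed by the Krein-\v Smulian
theorem. It is thus enough to prove that an invariant $\mu\in L^1$
with $\int\mu f=0$ for all $f\in\mathcal P$ vanishes.

Use (\ref{comp}) with $f=W=N+\sum_{j\ne k}e^{i(\theta_j-\theta_k)}$.
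By symmetry all the pairs give the same integral, so that
\begin{equation}\label{Four}
\int\mu\,e^{ix}\,e^{i\partial_-G}\,d\theta=0,\qquad
x=\theta_1-\theta_2,\quad\partial_-=\partial_1-\partial_2,
\end{equation}
for every smooth real $G\in\mathcal P$. The functions $\partial_-G$
form a real vector space. By uniqueness of the Fourier transform of a
measure, $\mu e^{ix}$ is orthogonal to every bounded measurable
function of countably many $\partial_-G$. It remains to find such a
family which determines $\theta$, outside a null set, up to a common
translation and a permutation of the atoms $3,\dots,N$. The phase of
$\mu e^{ix}$ is then a measurable function of the family, and $\mu=0$.

For $G$ we take the real and imaginary parts of $f(\theta+t\nabla W)$,
with $f=W$ or $Q$ and $t$ rational. If $f_{\bl}$ are the Fourier
coefficients of $f$, then
\[
\partial_-[f(\theta+t\nabla W)]=\sum_{\bl}(c_{\bl}+tc'_{\bl})
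e^{it\bl\cdot\nabla W},\qquad
c_{\bl}=i(\ell_1-\ell_2)f_{\bl}\,e^{i\bl\cdot\theta},
\]
with $c'_{\bl}$ independent of $t$. For almost every $\theta$ the
frequencies $\bl\cdot\nabla W$ are distinct. The dependence on $t$
then determines the nonzero $c_{\bl}$ together with their frequencies.

For $f=W$, the coefficient at the known frequency $\partial_-W$ is
$2ie^{ix}$, which gives $x$. For
$f=Q=\sum_{j,k,l}e^{i(2\theta_j-\theta_k-\theta_l)}$, we have
$|c_{\bl}|=6$ exactly when $\bl=2\mathbf e_1-\mathbf e_2-\mathbf e_k$
or $\bl=2\mathbf e_2-\mathbf e_1-\mathbf e_k$, with $k\ge3$. The sum
of the $m$-th powers of these coefficients is
\[
(6i)^m\left[e^{imx}+(-1)^me^{-2imx}\right]
\sum_{k\ge3}e^{im(\theta_1-\theta_k)}.
\]
The bracket is nonzero almost everywhere. We thus know all the power
sums of the numbers $e^{i(\theta_1-\theta_k)}$, and hence the numbers
themselves up to their order. This proves the claim.

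\subsection{Arbitrary transitions}

Let $\mathbf p,\mathbf p'\in\mathbb Z^N$ have the same total momentum.
For a large integer $\lambda$ put
\[
\mathbf r=\mathbf p+(\lambda,\lambda^2,\dots,\lambda^{N-1},
-\lambda-\dots-\lambda^{N-1}).
\]
The potential $\sum_{\sigma\in S_N}e^{i(\sigma\bl)\cdot\theta}$, with
$\bl=\mathbf r-\mathbf p$, belongs to $\gc$. Let $F$ be its component
which raises the kinetic energy by
$\omega(|\mathbf r|^2-|\mathbf p|^2)$. This is a Fourier coefficient
of the potential evolved with $K$, so $F\in\gc$ and $\|F\|\le N!$.
Define $F'$ in the same way from $\mathbf r-\mathbf p'$.

On a momentum state $|\mathbf k\rangle$, the term $\sigma$ contributes
to $F$ when $\bl\cdot(\sigma^{-1}\mathbf k-\mathbf p)=0$. For fixed
$\mathbf k$ and large $\lambda$, this holds only if
$\mathbf k=\sigma\mathbf p+m\mathbf 1$, where
$\mathbf 1=(1,\dots,1)$. The term then maps $|\mathbf k\rangle$ to
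$|\sigma\mathbf r+m\mathbf 1\rangle$. The same is true for $F'$, with
$\mathbf p'$ in place of $\mathbf p$. Moreover,
$F^\dagger|\mathbf k\rangle=F'^\dagger|\mathbf k\rangle=0$ for large
$\lambda$, because the kinetic energy cannot be negative. The states
$|\sigma\mathbf r+m\mathbf 1\rangle$ are orthonormal, so in the weak
sense
\begin{equation}\label{units}
\lim_{\lambda\to\infty}[F'^\dagger,F]=\sum_{\sigma\in S_N}
\sum_{m\in\mathbb Z}|\sigma\mathbf p'+m\mathbf 1\rangle
\langle\sigma\mathbf p+m\mathbf 1|\ \in\gc .
\end{equation}

Let $X$ be any bounded operator commuting with the permutations, with
$P$ and with the shift $e^{i\sum_j\theta_j}$. Its compression to the
states with $\max_jk_j-\min_jk_j\le\lambda$ is a finite combination of
the operators (\ref{units}), and converges strongly to $X$. Hence
$X\in\gc$. Since the shift changes $P$ by $N$, we have proved:

\medskip\noindent\textbf{Control rule.} \emph{Choose $N$ consecutive
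sectors for each direction, and in each sector any unitary commuting
with the permutations. There is a product $S_1\otimes S_2\in\mathcal G$
which acts as these unitaries on the chosen sectors.}

\section{Deterministic photon scattering}\label{sec:emit}

To change the total momentum the atoms must scatter photons, and the
final state is pure only if their number is certain. We obtain this by
exchanging a collective atomic oscillator with the cavity mode. A
three-pulse exchange between light and a mechanical oscillator outside
the resolved-sideband limit was proposed in ref.~\cite{Bennett}. Here
the oscillator is a vibration about a dark atomic configuration, and
the same pulses must work for two different recoil frequencies.

\subsection{Three-pulse sequence}

For each direction write $\theta_j=\Theta+2\pi j/N+x_j$, with
$\sum_jx_j=0$. These are coordinates on a tube around the regular
polygon, on which $B=0$. In the tube the kinetic energy is
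$\omega(P^2/N-\nabla_x^2)$. For $f\in L^2(\mathbb R^{N-1})$ define
\[
J_\xi^Pf=c_\xi\,\chi(x)f(x/\xi)\,e^{iP\Theta}\in\HH^P .
\]
Here $\chi$ is a smooth cutoff equal to one near $x=0$, and $c_\xi$
makes $J_\xi^P$ isometric as $\xi\to0$. With $y=x/\xi$ and
$w=e^{2\pi i/N}$,
\[
B=\xi e^{i\Theta}\left[b+O(\xi|y|^2)\right],\qquad b=i\sum_jw^jy_j .
\]
Fix $P$ and let
$\mathcal J_\xi(f\otimes|n\rangle)=J_\xi^{P+n}f\otimes|n\rangle$. Then,
for $\xi\to0$ and with the pump off in the second line,
\begin{align}
D(z/\xi)\mathcal J_\xi\Phi-\mathcal J_\xi\,
e^{za^\dagger b-z^*ab^*}\Phi&\to0,\label{lim1}\\
e^{-i\xi^2\He}\mathcal J_\xi\Phi-\mathcal J_\xi\,
e^{i\omega\nabla_y^2}\Phi&\to0,\label{lim2}
\end{align}
where a product over the two directions is understood.

Eq.~(\ref{lim1}) follows by dominated convergence in $y$. For
Eq.~(\ref{lim2}), apply Duhamel's formula to Schwartz functions with
finitely many photons. The terms containing $P^2$, $V$ and $\kappa$
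are $O(\xi^2)$, and those containing derivatives of $\chi$ vanish
faster than any power. The general case follows by density. Since $V$
drops out, the directions evolve independently, and the same limits
hold in all the permuted copies of the tubes.

The limiting dynamics is linear. Let $\Lambda=N\omega$ and
$u=-2i\Lambda\,\partial/\partial b^*$, which is the velocity of $b$.
For $N\ge3$ we have $\sum_jw^{2j}=0$, so $b$ and $b^*$ are independent
coordinates, with $[b,u]=0$ and $[b,u^\dagger]=2i\Lambda$. In the
Heisenberg picture,
\begin{align*}
\text{pulse:}\quad&(a,b,u)\to
\big(a+zb,\ b,\ u+i\Lambda(2z^*a+|z|^2b)\big),\\
\text{flight:}\quad&(a,b,u)\to(a,\ b+u,\ u).
\end{align*}
Let $M_\infty$ be the unitary given by three pulses $z_1,z_2,z_3$
separated by two flights. Then $L=M_\infty^{-1}aM_\infty$ is a linear
combination of $a$, $b$ and $u$, in which the coefficient of $a$ is
\begin{equation}\label{poly}
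1+2i\Lambda(z_1^*z_2+2z_1^*z_3+z_2^*z_3)-2\Lambda^2|z_2|^2z_1^*z_3 .
\end{equation}
We choose
\begin{gather}
z_1=\frac1{s\Lambda_2},\qquad z_2=se^{i\gamma},\qquad
z_3=-\frac1{2s\Lambda_1},\label{pulses}\\
\sin\gamma=\frac{\Lambda_1+\Lambda_2}{2\Lambda_1+\Lambda_2},\qquad
s^2=\frac{2}{(2\Lambda_1-\Lambda_2)\cos\gamma},\qquad
0<\gamma<\frac\pi2.\nonumber
\end{gather}
Then (\ref{poly}) equals $(1-\Lambda/\Lambda_1)(1-\Lambda/\Lambda_2)$
and vanishes for both directions. Thus $L$ is a purely atomic
operator, and $[L,L^\dagger]=1$ by unitarity. It is therefore
proportional to $\partial/\partial b^*+cb$, with ${\rm Re}\,c>0$.

If $Lf=0$, then $M_\infty(f\otimes|0\rangle)$ is annihilated by $a$
and has the form $f'\otimes|0\rangle$. Since
$M_\infty L^\dagger=a^\dagger M_\infty$,
\begin{equation}\label{swap}
M_\infty\Big(\frac{L^{\dagger n}}{\sqrt{n!}}f\otimes|0\rangle\Big)
=f'\otimes|n\rangle .
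\end{equation}
Exactly $n$ photons are scattered, and $f'$ does not depend on $n$.

\subsection{Cavity decay}\label{sec:decay}

After the pulses the state is $\Phi\otimes|n_1,n_2\rangle$, where
$\Phi$ is a finite sum of products of permuted functions
$J_\xi^Pf'$. We now leave the pump off for a time $T$. For $U=0$ the
photons escape and the atoms evolve with $e^{-iTK}$. The same holds
for any $U$ when $\xi\to0$, because the atomic momenta are so spread
that the longitudinal lattice is out of resonance.

To prove it, use the interaction picture with respect to $K$. The
photon number does not exceed $n_1+n_2$, so the generator of
(\ref{ME}) is bounded uniformly in $\xi$. Let $\mathcal U(T,t)$ be its
propagator and $\rho_0(t)=|\Phi\rangle\langle\Phi|\otimes
\rho_{\rm ph}(t)$ the solution for $U=0$. Then
\[
\rho(T)-\rho_0(T)=-i\int_0^T\mathcal U(T,t)[V(t),\rho_0(t)]\,dt .
\]
An integration by parts bounds this difference by a constant,
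independent of $\xi$, times the supremum over $t\le T$ of
$\|\int_0^tC(t')\Phi\,dt'\|+\|\int_0^tC^\dagger(t')\Phi\,dt'\|$. On a
momentum state, the $j$-th term of $C$ or $C^\dagger$ oscillates at
the frequency
\[
\Omega_j=\pm2(\omega_2p_{2j}-\omega_1p_{1j})+\omega_1+\omega_2 .
\]
Its integral therefore has norm at most
$\|\min(T,2/|\Omega_j|)\Phi\|$.

For given $p_{2j}$, a bound on $|\Omega_j|$ allows only a bounded
number of values of $p_{1j}$. It is thus enough to show that, in each
product term of $\Phi$, the largest probability of a single value of
$p_{1j}$ tends to zero. By density we may take $f'$ of compact
support. For fixed values of the other phases, $\theta_{1j}$ is then
confined to an interval of length $O(\xi)$. The Schwarz inequality
bounds each probability by $O(\xi)$, as required.

\subsection{Transfer between momentum sectors}

Let $\KK=\ell^2(S_N)\otimes\mathbb C^d$, with basis $e_{\sigma,l}$ and
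with $S_N$ acting on the first factor. An \emph{encoding} in $\HH^P$
is an isometry $\KK\to\HH^P$ commuting with the permutations. Each
$\HH^P$ contains infinitely many copies of the regular representation.
Hence any finite set of its vectors lies in the range of an encoding
with $d$ large enough. Also, any two encodings in the same sector
differ by a unitary allowed by the control rule.

\medskip\noindent\textbf{Transfer rule.} \emph{Let $I_\alpha^k$ be
encodings in $\HH^{P_\alpha+k}$, for $k=0,1$, and $O_\alpha$ encodings
in $\HH^{P'_\alpha}$. A single pump takes
$(I_1^{k_1}\otimes I_2^{k_2})v$ to $(O_1\otimes O_2)v$, with the cavity
initially and finally empty and with arbitrarily small error, for all
unit $v\in\KK\otimes\KK$ and all $k_\alpha$ with
$P_\alpha+k_\alpha\le P'_\alpha$.}

\medskip
To see this, note that the cyclic permutations map the tube onto
itself, multiplying $b$ and $e^{i\Theta}$ by powers of $w$. The other
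permutations map it onto disjoint tubes. The kernel of $L$ contains
$b^me^{-c|b|^2}$, times a radial Gaussian in the remaining
coordinates, for all $m\ge0$. It thus contains every character of the
cyclic group infinitely often. We can therefore choose
$f_1,\dots,f_d$ in this kernel whose $Nd$ cyclic images are
orthonormal. For $n=P'-P-k$, the map
\[
e_{\sigma,l}\mapsto\sigma J_\xi^{P+k}L^{\dagger n}f_l/\sqrt{n!}
\]
commutes with the permutations and becomes isometric as $\xi\to0$. Its
polar part is an encoding, into which the control rule converts $I^k$,
for both values of $k$ at once.

By Eq.~(\ref{swap}), the three pulses take this vector to
$\sigma J_\xi^{P'}f'_l\otimes|n\rangle$. The atomic factor does not
depend on $k$. It again defines an encoding in the limit, since
$M_\infty$ is unitary and commutes with the cyclic permutations. We
choose $T$ large enough to empty the cavity, and then $\xi$ small. By
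Sec.~\ref{sec:decay} the decay only applies $e^{-iTK}$ to the
encoding, and the control rule converts the result into $O$. This
proves the transfer rule.

Statement (A) follows. Take $v=v_0\otimes v_0$, with $v_0$ an
invariant unit vector of $\KK$. Choose $I_\alpha^0v_0$ equal to the
condensate at rest and $O_\alpha v_0=\psi_\alpha$.

\section{Longitudinal lattice}\label{sec:long}

\subsection{Coupling of the recoil directions}

The lattice $V$ acts only while photons are in the cavity, so it is
always accompanied by losses. Consider a step of duration $\tau$ made
of four parts, with $z=1,i,-1,-i$. In each part we apply $D(z)$, wait
for a time $\tau/4$ and apply $D(-z)$.

Let $\rho$ be a finite-rank state with smooth atomic wave functions
and an empty cavity. To first order in $\tau$ it evolves with the
average of the four transformed generators. These are given by
Eq.~(\ref{kick}) with $s=0$, and the terms containing $z$, $z^2$ or
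their conjugates cancel. The cavity remains empty at this order, and
\begin{equation}\label{step}
\rho\to\rho-i\tau[K'+UR,\rho]+\kappa\tau\sum_\alpha
\left(2B_\alpha\rho B_\alpha^*-\{W_\alpha,\rho\}\right)+o(\tau),
\end{equation}
where
\[
K'=\sum_{\alpha,j}\omega_\alpha
\left[(p_{\alpha j}+{\rm Re}\,Z_{\alpha j})^2+1\right],\qquad
R=B_1B_2^*C+{\rm c.c.}
\]
The operator $K'$ is a sum of two terms, each acting on one direction
and commuting with its permutations and total momentum. After each
step we cancel it, by applying $e^{i\tau K'}$ with the control rule in
the sectors $P_\alpha$ and $P_\alpha+1$.

We now choose encodings on which a photon loss does no harm. Fix
distinct angles $\vartheta_1,\dots,\vartheta_N$ in an arc shorter than
$\pi$, so that $\beta=\sum_je^{i\vartheta_j}\neq0$. Write
$\theta_j=\Theta+\vartheta_j+x_j$ with $\sum_jx_j=0$. For small
$\delta$, the $N!$ permuted copies of the tube $|x|<\delta$ are
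disjoint. With smooth orthonormal functions $g_l$ supported in the
tube, define the encodings
\[
I^Pe_{\sigma,l}=\sigma\left[g_l(x)e^{iP\Theta}\right],\qquad
I^{\mathbf P}=I^{P_1}\otimes I^{P_2}.
\]
In operator norm, and uniformly in the momenta,
\[
BI^P=\beta I^{P+1}+O(\delta),\quad
W_\alpha I^{\mathbf P}=|\beta|^2I^{\mathbf P}+O(\delta),\quad
RI^{\mathbf P}=I^{\mathbf P}h+O(\delta).
\]
Here $h$ is diagonal in the basis $e_{\sigma,l}\otimes e_{\sigma',l'}$,
with eigenvalues
\begin{equation}\label{h}
h(\sigma,\sigma')=2|\beta|^2\sum_j
\cos\left[(\sigma\vartheta)_j-(\sigma'\vartheta)_j\right].
\end{equation}
They attain their maximum exactly when $\sigma=\sigma'$.

The operator $h$ is all that is missing for full control on the
finite-dimensional bosonic subspace $\KK_s\subset\KK\otimes\KK$. Since
the irreducible representations $\lambda$ of $S_N$ are self-dual,
\[
\KK_s=\bigoplus_\lambda\mathbb C^{d_\lambda}\otimes
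\mathbb C^{d_\lambda},\qquad d_\lambda=d\dim\lambda .
\]
The control rule provides arbitrary unitaries on each factor of each
block. Let $\mathfrak l$ be the complex Lie algebra generated by the
corresponding operators and by $h$. It contains the block projectors
$\Pi_\lambda$, and hence, by commutation,
$\Pi_{\lambda'}h\Pi_\lambda$ for $\lambda'\ne\lambda$. Commuting this
element with an operator on one factor of either block multiplies it
from the left or from the right. So, if it is nonzero, $\mathfrak l$
contains every operator from the block $\lambda$ to the block
$\lambda'$.

These links connect all the blocks. Otherwise $h$ would commute with a
nontrivial sum of projectors $\Pi_\lambda$, which has the form
$\sum_\sigma c_\sigma\,\sigma\otimes1$. This sum must keep the vector
$\sum_{\sigma'}e_{\sigma',1}\otimes e_{\sigma',1}$ in the top
eigenspace of $h$. Hence $c_\sigma=0$ for $\sigma\ne1$, and the sum is
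trivial, a contradiction.

It follows that $\mathfrak l\supset\mathfrak{sl}(\KK_s)$. Every unit
vector $v\in\KK_s$ can therefore be approximated, starting from
$v_0\otimes v_0$, by a finite sequence of unitaries from the control
rule and of operators $e^{-iUth}$. By recurrence all the times $t$ can
be taken positive. Their sum is $T=T_0/|U|$, where $T_0$ depends only
on $v$, on the accuracy and on the sign of $U$.

\subsection{Correction of the photon losses}

Let $\varrho$ be a density matrix on $\KK_s$ and
$\Gamma=4\kappa|\beta|^2$. By Eq.~(\ref{step}), one step evolves the
encoded $\varrho$ with $Uh$. With probability $\Gamma\tau/2$ for each
direction, it also replaces $I^{P_\alpha}$ by $I^{P_\alpha+1}$. The
error is $O(\delta\tau)+o(\tau)$.

Repeat the step for a time $t$, starting from the sector $\mathbf P$,
and count two or more jumps as an error. For $\tau\to0$ the state
becomes
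\begin{equation}\label{macro}
\sum_{\mathbf k=(0,0),(1,0),(0,1)}w_{\mathbf k}\,
I^{\mathbf P+\mathbf k}e^{-iUth}\varrho\,e^{iUth}
(I^{\mathbf P+\mathbf k})^\dagger+O(\Gamma^2t^2)+O(\delta t),
\end{equation}
with $w_{(0,0)}=e^{-\Gamma t}$ and
$w_{(1,0)}=w_{(0,1)}=\frac12\Gamma te^{-\Gamma t}$. The $o(\tau)$
terms depend on $\mathbf P$, but they have disappeared in the limit.
The constants left in (\ref{macro}) do not depend on $\mathbf P$.

The three terms of (\ref{macro}) carry the same encoded state. The
transfer rule takes all of them to the encoding
$I^{\mathbf P+(1,1)}$: each direction scatters one photon unless it
has already lost one. This corrects the jumps while keeping the
Hamiltonian, as in error-corrected metrology \cite{ZZPJ}, and it
requires no measurement.

We can now prove (B). Approximate $\psi$ by $(O_1\otimes O_2)v$, with
encodings $O_\alpha$ in $\HH^{P_\alpha}$ and $v\in\KK_s$. Convert the
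initial condensate into $I^{(0,0)}(v_0\otimes v_0)$ and run the
sequence which leads to $v$. Divide its evolutions with $h$ into
pieces of duration at most $t$, and apply the correction after each
piece. The accumulated error is
\[
O(\Gamma^2Tt)+O(\delta T),
\]
which is made small by choosing $t$ and $\delta$. If there are $n_s$
pieces, the atoms end in the sector $(n_s,n_s)$. A last use of the
transfer rule, with the shifted encodings
$e^{im_\alpha\sum_j\theta_{\alpha j}}O_\alpha$, gives the state
(\ref{shift}) whenever $P_\alpha+Nm_\alpha\ge n_s$.

If instead we omit the corrections and keep only the no-jump term, the
sequence runs entirely in the sector $(0,0)$. Its error is
$O(\Gamma T)+O(\delta T)$, with $\Gamma T=4|\beta|^2T_0\kappa/|U|$.
This is small when $|U|/\kappa$ is large, and the last transfer only
requires $P_\alpha+Nm_\alpha\ge0$. This completes the proof of (B).

\section{Discussion}\label{sec:disc}

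\subsection{Forbidden states}

The numbers $\nu_\alpha=P_\alpha-n_\alpha$ commute with $H$, vanish
initially, and increase by one when the mode $\alpha$ loses a photon.
Hence $\rho$ commutes with $\nu_\alpha$ and is supported on
$\nu_\alpha\ge0$. Tracing out the field, $\rho_{\rm at}$ commutes with
$P_\alpha$ and is supported on $P_\alpha\ge0$. A pure limit of such
states has definite, non-negative total momenta.

For $U=0$, Eq.~(\ref{ME}) separates into two independent equations.
The state is then a product of two states, each symmetric in the
atoms, and a pure limit is of the form (A).

For general $U$, let $\hat\pi=1-2\Pi_-$ be the exchange operator. It
commutes with the jump operators and with every term of $H$ except
$V$. We have
\[
C-\hat\pi C\hat\pi=(e^{i\theta_{21}}-e^{i\theta_{22}})
(e^{-i\theta_{11}}-e^{-i\theta_{12}}),
\]
whose modulus is at most $4$. Since $a_1a_2^\dagger+{\rm h.c.}$ has
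norm $n$ on the states with $n$ photons, $[V,\Pi_-]$ has norm at most
$2|U|n$ on them.

Let $\rho_\nu$ be the component of $\rho$ with $\nu=\nu_1+\nu_2$ lost
photons, and let $Y=\sum_{\nu\le\mathcal N}{\rm Tr}(\Pi_-\rho_\nu)$.
Jumps cannot increase $Y$, so that
\[
\frac{dY}{dt}\le2|U|\sum_{\nu\le\mathcal N}{\rm Tr}(n\rho_\nu)
=\frac{|U|}{\kappa}\,\frac{d}{dt}
\big\langle\min(\nu,\mathcal N+1)\big\rangle .
\]
Integrating, and using $\nu\le P_1+P_2$, we obtain Eq.~(\ref{bound}).
This proves (C). The estimate is similar in spirit to the bounds on
the number of absorbed photons needed to distinguish semitransparent
objects \cite{MM}.

\subsection{Examples}

By (A), all the atoms can be placed on any site $(m,n)$ with
$m,n\ge0$, even if $\kappa$ is much larger than the recoil frequency.
For even $N$, the entangled state with exactly $N/2$ atoms in each of
the sites $(m,n)$ and $(m',n)$ is also reachable, provided that
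$m+m'\ge0$ and $n\ge0$.

The state with $N/2$ atoms in $(1,0)$ and $N/2$ in $(0,1)$ is
different, since it has $\langle\Pi_-\rangle=N/[4(N-1)]>1/4$. By (B)
it is generated after a sufficiently large shift $(m_1,m_2)$. By
Eq.~(\ref{bound}), an error $\epsilon$ requires
\[
\left[N(1+m_1+m_2)+1\right]\frac{|U|}{\kappa}\ge\frac14-\sqrt\epsilon .
\]
For $N|U|\ll\kappa$ a large shift is therefore necessary.

The three pulses also give the atom-photon entanglement anticipated in
ref.~\cite{Piovella2012}. In the first direction, prepare the
symmetrized state corresponding to a finite sum
$\sum_nc_nL^{\dagger n}f_1/\sqrt{n!}$ in the sector $P_1=0$. By
Eq.~(\ref{swap}) the pulses produce
$\sum_nc_n\Phi_n\otimes|n\rangle$, where the atomic states $\Phi_n$
have $P_1=n$ and are orthonormal. Any finite Schmidt spectrum can thus
be approximated, until the photons escape.

\subsection{Limits of the analysis}

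The results concern Eqs.~(\ref{H}) and (\ref{ME}) at fixed $N$. Only
the pulses (\ref{pulses}) are explicit. The control rule is an
existence statement, and we have no bound on the pump power or on the
duration as functions of $N$ and $\epsilon$. In an experiment,
spontaneous emission, collisions and the finite spacing of the cavity
modes would limit both, and none of these effects is in the model. For
a given state which is not a product, we have not determined the
smallest shift or the smallest $|U|/\kappa$ needed.

Perpendicular incidence is excluded for a physical reason. At $\phi=0$
the exchange of the two directions is a symmetry, and (A) could hold
only for $\psi_1=\psi_2$. For the one-dimensional CARL model, obtained
by deleting the second direction and $V$, the same proofs apply. They
show that the reachable states are exactly the symmetric states with
definite $P\ge0$.

\section{Conclusions}

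We have shown that, in the quantum 2D CARL model, a single modulated
pump controls the many-atom state for any cavity linewidth. Without
the longitudinal lattice, the reachable pure states are exactly the
products of symmetric states with definite, non-negative total
momenta. These states remain reachable when the lattice is included.
The lattice then gives access to every bosonic state of definite total
momentum, up to a rigid shift. A sub-recoil linewidth is therefore not
required in principle. What limits the correlations between the two
recoil directions is the ratio of the single-photon light shift to the
linewidth, multiplied by the number of scattered photons.

\end{document}
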